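# A Sublinear Width Quantum Algorithm for Graph Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that counts the connected components of an undirected graph and outputs a spanning forest, using fewer qubits than the graph has nodes. The input is an unsorted edge list that can be read forwards or backwards. For $n$ nodes and any number $S$ of qubits between order $\log^3 n$ and $n$, the list is read $\mathcal O((n/S)\log^9 n)$ times. This is optimal up to logarithmic factors for every such $S$. The algorithm uses no postselection and has no state decay. A fully unitary version needs a single measurement. On $n$ qubits it reads the list polylogarithmically often, whereas the ancilla-free algorithm of Mansky, Kam and Linnhoff-Popien needs exponentially many runs.

## I. Introduction

Two basic costs of a quantum algorithm are the number of qubits it holds and the number of times it processes its input. For a graph given as a list of edges, the unit of processing is a *sweep*: one traversal of the list, in which each edge triggers some gates. We determine how qubits trade against sweeps for graph connectivity.

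Mansky, Kam and Linnhoff-Popien [1] assign a qubit to each of the $n$ nodes and a non-unitary ZX spider to each of the $m$ edges. One sweep then projects every component onto a GHZ state. The projection succeeds with exponentially small probability, so their algorithm on $n$ qubits needs $\mathcal O(2^n)$ runs. They propose $m$ ancillas as a remedy for this state decay and ask how many are necessary.

With enough memory to store a partition of the nodes, few sweeps are needed. Union–find uses $\mathcal O(n\log n)$ bits and one sweep [2]. The quantum cut query algorithms [3, 4] also store a partition.

Less is known for smaller memory $S$. Demetrescu, Finocchi and Ribichini [5] obtain $\mathcal O((n\log n)/S)$ passes, but they write intermediate streams that are not counted as memory. Algorithms for read-only input connect randomly chosen landmarks by random walks [6–8]. Even on sparse graphs these walks have length about $(n/S)^2$. Among quantum algorithms, that of Dürr et al. [9] uses $\tilde{\mathcal O}(n)$ memory. The closest to ours is due to Apers, Jeffery, Pass and Walter [10]. It decides whether two given nodes are connected with $\mathcal O(\log n)$ qubits and $\tilde{\mathcal O}(n)$ sequential walk steps. The known lower bound is $\Omega(n/S)$ sweeps [11], and we reach it up to logarithmic factors.

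Throughout, $m\le n^{\mathcal O(1)}$, $n$ is sufficiently large, and $\tilde{\mathcal O}$ hides powers of $\log n$.

**Theorem 1.** *There is a constant $c$ such that, for every $S$ with $c\log^3 n\le S\le n$, an algorithm with $S$ qubits and $\mathcal O((n/S)\log^9 n)$ sweeps outputs a spanning forest and the number of components with probability at least $1-1/n$. If only forward sweeps are allowed, $\mathcal O(((n+m)/S)\log^9 n)$ sweeps suffice.*

Like the ancilla construction of [1], this algorithm measures qubits during the run. A small loss in the exponent removes these measurements.

**Theorem 2.** *Fix $0<\varepsilon<1$. For $n^\varepsilon\le S\le n$ there is a unitary circuit on $S$ qubits with $\tilde{\mathcal O}((n/S)^{1+\varepsilon})$ sweeps, after which one measurement returns the number of components with probability at least $1-1/n$.*

Section II collects the requirements that shape the algorithm, and Section III fixes the model. Section IV gives the construction, its costs and the lower bounds. The longer derivations are in the appendices.

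## II. Requirements for the algorithm

The algorithm cannot keep a table indexed by all nodes. It stores about $S$ landmarks, together with the connections found between them.

It also cannot sort the list or remove repeated edges, and its sweep count should not grow with the degrees. In [1], independence of the edge order is obtained from commuting gates. We use non-commuting gates and prove correctness for every order. Their products replace the graph by one of polylogarithmic degree with the same components.

Finally, all registers must do useful work in the same sweep. A large group of landmarks may be attached to the rest of the graph by a single edge, which one short quantum walk is unlikely to detect. We therefore need a test in which the number of walks grows with the group and their length does not.

## III. Background

### A. Graph structure

The graph $\mathcal G$ has node set $V=\{1,\dots,n\}$, edge list $e_1,\dots,e_m$ and $k$ components. Repeated edges and self-loops are allowed. Put $\ell=\lceil\log_2(n+m)\rceil$.

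For $0\le\tau\le m$, let $\mathcal G_\tau$ be the graph on $V$ with edges $e_1,\dots,e_\tau$. A *cluster* is a component of some $\mathcal G_\tau$. The entries $e_\tau$ that join two different components of $\mathcal G_{\tau-1}$ form a spanning forest $F$, and $k=n-|F|$.

The *Prim order* from a node $x$ lists the component of $x$. It starts with $x$ and repeatedly appends the outer endpoint of the earliest entry that leaves the nodes listed so far.

### B. Sweeps

A sweep reads the list from first to last or from last to first. At each entry, the algorithm applies an operation that may depend on the position and endpoints of that entry. Operations between sweeps do not depend on the graph. The inverse of a unitary sweep is a sweep in the opposite direction.

The width $S$ counts all memory, including classical bits, random seeds and stored measurement results. In Theorem 1, qubits may be measured and reset, and the forest is sent to a write-only output.

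### C. Limited independence

A random polynomial of degree less than $t$ over $\mathbb F_{2^b}$ has uniform, $t$-wise independent values and is stored in $tb$ bits. For even $t\ge4$, a sum $X$ of $t$-wise independent variables in $[0,1]$ with mean $\mu$ satisfies [12]

$$\Pr[|X-\mu|\ge a]\le 8\left(\frac{t\mu+t^2}{a^2}\right)^{t/2}.$$

Taking $a=\mu+8t$ and $a=\mu$ gives

$$\Pr[X\ge 2\mu+8t]\le 8\cdot2^{-t},\qquad \Pr[X=0]\le 8\cdot 2^{-t}\ \text{ if }\mu=8t. \tag{1}$$

## IV. Graph connectedness algorithm

### A. Construction

#### 1. Edge gates

A node register has $\ell$ qubits and basis states $|v\rangle$. The gate for an edge $\{u,v\}$ exchanges $|u\rangle$ and $|v\rangle$ and fixes all other basis states.

Given sets of positions $E_1,\dots,E_J\subseteq\{1,\dots,m\}$, let $\pi_{j,\tau}$ be the product, in list order, of the gates of all $e_i$ with $i\in E_j$ and $i\le\tau$. One forward sweep applies this permutation, controlled on $j$ and $\tau$. One backward sweep applies its inverse. Many registers, each with its own controls, can share a sweep.

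Products of edge transpositions go back to Dénes [13]. We select the edges at geometric rates, as in graph sketching [14].

**Lemma 1.** *A seed of $\mathcal O(\ell^2)$ random bits defines $J=\mathcal O(\ell^2)$ sets such that, with probability at least $1-n^{-2}$, the following holds for every $\tau$. The orbits of the group generated by $\pi_{1,\tau},\dots,\pi_{J,\tau}$ are the components of $\mathcal G_\tau$.*

Fix a seed with this property. For $f\in\mathbb C^V$ define

$$\mathcal E_\tau(f)=\frac1J\sum_{j=1}^J\|(\mathbb 1-\pi_{j,\tau})f\|^2 .$$

**Lemma 2.** *For every $\tau$, the nodes of each component of $\mathcal G_\tau$ can be arranged in a sequence, called its line, such that for all $f$*

$$\sum_{u,v\text{ consecutive on a line}}|f(u)-f(v)|^2\le 6J\,\mathcal E_\tau(f), \tag{2}$$

*where each consecutive pair is counted once.*

Both lemmas are proved in Appendix A. The lines appear only in the analysis.

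#### 2. Terminal test

Call $T\subseteq V$ *$s$-dense* for $\tau$ if any $s$ consecutive nodes on a line of $\mathcal G_\tau$ include an element of $T$. A superset of an $s$-dense set is $s$-dense. We call the elements of $T$ terminals.

**Lemma 3.** *Let $T$ be $s$-dense for $\tau$, with $s\le n^{\mathcal O(1)}$. Suppose that membership in $T$ can be computed reversibly from stored data with $\mathcal O(\ell^2)$ scratch qubits. Let $A\subseteq T$ be a stored nonempty set. With $\mathcal O(|A|\ell^2)$ qubits and $\mathcal O(s\ell^2)$ sweeps, one can decide whether some component of $\mathcal G_\tau$ meets both $A$ and $T\setminus A$. The error can be made any fixed inverse power of $n$.*

This test is the only quantum subroutine, and its number of sweeps does not depend on $|A|$. It is a many-terminal version of the electric network walks of Belovs and Reichardt [15, 16]. The full derivation is in Appendix B.

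The answer is monotone in $\tau$. If $T$ is $s$-dense for all $\tau$, a binary search with $\mathcal O(s\ell^3)$ sweeps finds the least $\tau$ with a positive answer. We call this value the *exit time* of $A$, and set it to $\infty$ if there is none.

#### 3. Landmarks and pointers

Choose a spacing $R=2^I$ with $2\le R\le n$. Let $t=10\ell$, and draw a uniform $t$-wise independent function $g:V\to\{0,\dots,2^\ell-1\}$, independently of the first seed. A node $u$ is *older* than $v$ if $(g(u),u)$ is lexicographically smaller than $(g(v),v)$. For $0\le i\le I$ put

$$V_i=\{v:g(v)<2^{\ell-i}\},\qquad s_i=8t\,2^i .$$

The *landmarks* are the nodes of $\Lambda=V_I$. They are older than all other nodes. For $i<I$, the nodes of $V_i\setminus V_{i+1}$ have *level* $i$.

Divide $V$ into $\lceil n/R\rceil$ groups of at most $R$ consecutive labels. Let $P_x$ consist of the first $s_I$ nodes of the Prim order from $x$, or of the whole component if it is smaller. With probability at least $1-n^{-2}$, the following hold:

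- **(a)** $V_i$ is $s_i$-dense for every $\tau$ and every $i\le I$.
- **(b)** $|Y\cap V_i|\le 2|Y|2^{-i}+8t$ for every $i\le I$, whenever $Y$ is $V$, a group or a set $P_x$.
- **(c)** Every $P_x$ with $s_I$ nodes contains a landmark.

Indeed, the lines, the groups and the sets $P_x$ do not depend on $g$. There are $\mathcal O(2^{3\ell})$ conditions, and by (1) each fails with probability at most $8\cdot2^{-10\ell}$. We assume (a)–(c) from now on.

For $v\notin\Lambda$, let $\tau(v)$ be the least $\tau$ for which $v$ is connected to an older node in $\mathcal G_\tau$, or $\infty$ if there is none. Suppose $\tau(v)$ is finite. Then $e_{\tau(v)}$ joins two components of $\mathcal G_{\tau(v)-1}$. In one of them $v$ is the oldest node, and the other contains an older node. The *pointer* $y(v)$ is the endpoint of $e_{\tau(v)}$ in the second component.

Let $v$ have level $i$, and let $O_v$ be the set of nodes older than $v$. This set contains $V_{i+1}$, so it is $s_{i+1}$-dense. Membership is decided by evaluating $g$. The value $\tau(v)$ is the exit time of $A=\{v\}$ for $T=O_v\cup\{v\}$.

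One more sweep reads the endpoints of $e_{\tau(v)}$. An endpoint $x$ equals $y(v)$ exactly when $x\in O_v$, or when $x\notin O_v$ and the test for $A=\{x\}$, $T=O_v\cup\{x\}$ is positive in $\mathcal G_{\tau(v)-1}$. Hence

$$\tau(v)\text{ and }y(v)\text{ cost }\mathcal O(2^i\ell^4)\text{ sweeps and }\mathcal O(\ell^2)\text{ qubits.} \tag{3}$$

The *chain* of $x$ is the sequence $x,y(x),y(y(x)),\dots$, stopped at a landmark or at a node with $\tau=\infty$.

**Lemma 4.** *The chain of $x$ ends at a node $\varphi(x)$. If the component of $x$ has no landmark, $\varphi(x)$ is its oldest node. Otherwise $\varphi(x)$ is a landmark, and it lies in every cluster that contains both $x$ and a landmark. The non-landmark nodes $w$ of the chain satisfy*

$$\sum_w 2^{\operatorname{level}(w)}=\mathcal O(R\ell^2). \tag{4}$$

The proof is in Appendix C. By (3) and (4), computing $\varphi(x)$ takes $\mathcal O(R\ell^6)$ sweeps and $\mathcal O(\ell^2)$ qubits. Prim searches truncated by random priorities are used classically in [17]. The chain reaches the end of such a search without storing the visited nodes.

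### B. Number of sweeps

#### 1. Graph connectedness

The algorithm has two stages.

**Stage 1.** Give each group its own $\mathcal O(\ell^2)$ qubits and process the groups in parallel. Within a group, take the non-landmark nodes $v$ one after another. Compute $\tau(v)$, and output $e_{\tau(v)}$ if it is finite.

**Stage 2.** Store a partition of $\Lambda$ into classes, initially singletons. Repeat the following round $\ell+1$ times.

1. For all classes $A$ in parallel, compute the exit time $\tau_A$ with $T=\Lambda$.
2. For all finite $\tau_A$ in parallel, read $e_{\tau_A}=\{x,x'\}$ and compute $\varphi(x)$ and $\varphi(x')$.
3. Go through these entries in turn. If $\varphi(x)$ and $\varphi(x')$ are still in different classes, merge the two classes and output the entry.

At the end, report $n$ minus the number of entries output. The graph is connected exactly when this number is one.

*Correctness.* Each $e_\tau\in F$ joins two components $C,D$ of $\mathcal G_{\tau-1}$. Let $F_\Lambda$ be the set of those entries for which both $C$ and $D$ contain landmarks.

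Exactly one node first becomes connected to an older node at time $\tau$, namely the younger of the oldest nodes of $C$ and $D$. This pairing is the elder rule of persistent homology [18]. That node is a landmark exactly when $e_\tau\in F_\Lambda$. Stage 1 therefore outputs each entry of $F\setminus F_\Lambda$ once, and nothing else.

In Stage 2, minimality of $\tau_A$ means that the two sides of $e_{\tau_A}$ can be named so that

$$\emptyset\ne C\cap\Lambda\subseteq A,\qquad \emptyset\neq D\cap\Lambda\subseteq\Lambda\setminus A .$$

Thus $e_{\tau_A}\in F_\Lambda$. By Lemma 4, the chains of its endpoints end in $C\cap\Lambda$ and $D\cap\Lambda$. So $A$ is merged in this round with another class of the same component.

The number of classes with finite exit time therefore at least halves in each round. At the end, the classes are the nonempty landmark sets of the components. If there are $k'$ of them, Stage 2 has output $|\Lambda|-k'$ entries of $F_\Lambda$. These are distinct, because a repeated entry gives the same pair of landmarks.

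As $\tau$ grows, the number of components containing landmarks drops by one exactly at the entries of $F_\Lambda$. Hence $|F_\Lambda|=|\Lambda|-k'$, and the two stages output exactly $F$.

*Cost.* By (b) and (3), Stage 1 takes

$$\sum_{i<I}(2R\,2^{-i}+8t)\,\mathcal O(2^i\ell^4)=\mathcal O(R\ell^5)$$

sweeps. A round of Stage 2 takes $\mathcal O(R\ell^4)$ sweeps for the exit times and $\mathcal O(R\ell^6)$ for the chains.

The classes are disjoint, so their tests together use $\mathcal O(|\Lambda|\ell^2)$ qubits, as do the chains. By (b), $|\Lambda|\le2n/R+8t$. The totals are

$$\mathcal O\big((n/R+\ell)\,\ell^2\big)\text{ qubits},\qquad \mathcal O(R\ell^7)\text{ sweeps}. \tag{5}$$

Let $R$ be the least power of two above $c'n\ell^2/S$, for a large constant $c'$. For $c\log^3n\le S\le n$ we have $2\le R\le n$, and (5) gives at most $S$ qubits and $\mathcal O(n\ell^9/S)$ sweeps.

There are $\tilde{\mathcal O}(n)$ tests, each run with error $n^{-4}$. Including the two seeds, the failure probability is below $1/n$. A run that would exceed either budget is stopped. This proves the first part of Theorem 1, and Appendix D proves the second.

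#### 2. Connected components

After Stage 2, label a node $x$ by the class of $\varphi(x)$ if that node is a landmark, and by $\varphi(x)$ otherwise. By Lemma 4, two nodes have the same label exactly when they are connected. A batch of $n/R=\Theta(S/\ell^2)$ nodes can thus be labelled within the bounds (5).

For polynomially bounded integer weights, the thresholds can refer to the key (weight, position) in place of the position. The proofs are unchanged, and $F$ becomes a minimum spanning forest.

### C. Number of measurements

We now prove Theorem 2. Simply postponing all measurements would keep too many used registers, so the algorithm has to be made reversible.

Prepare the seeds with Hadamard gates and use them only as controls. We may then condition on seeds satisfying Lemma 1 and (a)–(c).

Run each test with its measurements postponed, add its answer to a target qubit, and run it in reverse. This costs a logarithmic factor in width. If the test has error $\delta$, the result is within $2\sqrt\delta$ in norm of the correct answer with a clean workspace. These deviations add. The circuit below contains polynomially many tests, so for a small enough inverse polynomial $\delta$ we may treat them as exact.

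A binary search can keep and then uncompute its $\mathcal O(\ell)$ intermediate values. The computations in (3) thus have clean circuits with $\tilde{\mathcal O}(1)$ qubits and $\tilde{\mathcal O}(2^i)$ sweeps. The classical bookkeeping between sweeps is made reversible with a logarithmic factor in space and polynomial overhead in time [19].

Stage 1 follows a fixed schedule. Each group has $2R\,2^{-i}+8t$ slots for its nodes of level $i$, and it counts the finite values $\tau(v)$. Stage 2 keeps the tables of all its rounds and counts its merges. Its exit times are computed on a fixed schedule with $\tilde{\mathcal O}(1)$ qubits per landmark.

It remains to treat the chains. Let $Y_i$ send each node $v$ of level $i$ with finite $\tau(v)$ to $y(v)$, and fix all other nodes. At ticks $z=1,\dots,Z$, apply $Y_i$ for every $i<I$ such that $2^i$ divides $z$. A node of level $i$ waits at most $2^i$ ticks. By (4), some fixed $Z=\mathcal O(R\ell^2)$ takes every $x$ to $\varphi(x)$. This is a fixed sequence of at most $2Z$ maps, with total cost

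$$\sum_{i<I}(Z/2^i)\,\tilde{\mathcal O}(2^i)=\tilde{\mathcal O}(R).$$

Apply Bennett's checkpointing [19] with a constant number $d$ of levels. Cut the sequence into $K=\lceil(2Z)^{1/d}\rceil$ nearly equal pieces, compute their end values recursively, copy the last value, and uncompute in reverse order. This stores $\mathcal O(dK)$ labels and runs each map at most $2^d$ times.

The whole circuit has $\tilde{\mathcal O}(nR^{1/d-1})$ qubits and $\tilde{\mathcal O}(R)$ sweeps. Choose $d$ with $d/(d-1)\le1+\varepsilon$. The width is then at most $S$ for some $R=\tilde{\mathcal O}((n/S)^{1+\varepsilon})$, and $R\le n$ because $S\ge n^\varepsilon$. The final measurement reads $n$ minus the sum of the counters. This proves Theorem 2.

### D. Depth

In each sweep of Theorem 1, a list entry triggers $\tilde{\mathcal O}(S)$ one- and two-qubit gates. There are therefore $\tilde{\mathcal O}(mn)$ edge-dependent gates in the version with backward sweeps. The remaining operations are hash evaluations, rotations and scans of stored tables. Size and depth are polynomial, and no quantum random access memory is assumed.

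### E. State decay

Our operations preserve the trace and no run is postselected, so there is no state decay. Two lower bounds, both obtained from known results, limit how cheaply this can be achieved.

*Any number of sweeps.* Suppose two parties each hold a set of edges on $n$ nodes. Deciding with bounded error whether the union is connected requires $\Omega(n)$ qubits of communication [11]. The parties can simulate a sweep of their concatenated lists with at most two messages of $S$ qubits. Hence $\Omega(n/S)$ sweeps are necessary.

Each party may first replace its edges by a spanning forest, so the bound already holds for $m<2n$. The first part of Theorem 1 is thus optimal up to logarithmic factors, and so is the second part on sparse graphs.

*One sweep per run.* We use a form of the index reduction of Sun and Woodruff [20]. Let $n=2r$ with $r=2^a$. Take nodes $u_1,\dots,u_r$ and $w_z$ for $z\in\{0,1\}^a$. Encode strings $x_1,\dots,x_r\in\{0,1\}^a$ by starting the list with the edges $\{u_i,w_{x_i}\}$.

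To read bit $j$ of $x_i$, continue the list with a path through the nodes $w_z$ with $z_j=0$, a path through those with $z_j=1$, and the edge $\{u_i,w_{0\cdots0}\}$. The graph has $n-1$ edges, and it is connected exactly when the bit is one.

The memory after the first $r$ entries is therefore a random access code for $ra$ bits. A code with success probability $2/3$ needs at least $(1-H(2/3))\,ra$ qubits, where $H$ is the binary entropy [21]. Since $M$ independent one-sweep runs can share a sweep, they must satisfy

$$MS=\Omega(n\log n). \tag{6}$$

In particular, the combination of $\mathcal O(1)$ runs and $\mathcal O(n+m)$ qubits listed in [1] cannot hold for all sparse graphs.

The ancilla question of [1] thus has two answers. For a constant number of one-sweep runs, $\Theta(n\log n)$ qubits are necessary and sufficient in the worst case, by (6) and union–find. With polylogarithmically many sweeps, no ancillas beyond the $n$ qubits are needed, by Theorem 2.

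### F. Runtime

Table I compares the algorithms. For example, Theorem 1 solves the problem with $\sqrt n$ qubits and $\tilde{\mathcal O}(\sqrt n)$ sweeps. At that width, the earlier walk algorithms in the table use $\tilde{\mathcal O}(n)$ sweeps.

**Table I.** Memory and sweeps. The rows for [4], [6] and [10] are obtained by answering their queries with sweeps.

| Algorithm | Memory | Sweeps |
|---|---|---|
| Spiders without ancillas [1] | $n$ | $\mathcal O(2^n)$ |
| Union–find [2] | $\mathcal O(n\log n)$ | $1$ |
| Quantum cut queries [4] | $\tilde{\mathcal O}(n)$ | $\mathcal O(\log^5n)$ |
| Landmark walks, two nodes, sparse graphs [6] | $S$ | $\tilde{\mathcal O}((n/S)^2)$ |
| Quantum walk, two nodes [10] | $\tilde{\mathcal O}(1)$ | $\tilde{\mathcal O}(n)$ |
| **Theorem 1** | $S$ | $\mathcal O((n/S)\log^9n)$ |
| **Theorem 2**, one measurement | $S\ge n^\varepsilon$ | $\tilde{\mathcal O}((n/S)^{1+\varepsilon})$ |
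| Lower bound [11] | $S$ | $\Omega(n/S)$ |

## V. Discussion

The product of qubits and sweeps needed for graph connectivity is $n$ up to logarithmic factors, at every width from polylogarithmic to linear. The same cost suffices to count the components and to output a minimum spanning forest.

The gain concerns width and sweeps. The total gate count exceeds the running time of breadth-first search, and the exponent of the logarithm has not been optimized. We also prove no lower bound separating classical from quantum algorithms.

Two questions remain within our approach. For dense graphs we invert the permutations by backward sweeps, and we do not know whether $\tilde{\mathcal O}(n/S)$ forward sweeps suffice. The loss of $\varepsilon$ in Theorem 2 comes only from following the chains reversibly, and it may be avoidable.

## Appendix A: Permutations and lines

*Proof of Lemma 1.* Draw a uniform pairwise independent function $h$ from positions to $\{0,\dots,2^{\ell+1}-1\}$. It defines the $\ell+1$ sets $\{i:h(i)<2^{\ell+1-r}\}$ for $r=1,\dots,\ell+1$. We use $q=\mathcal O(\ell)$ independent functions, which gives the stated $J$ and seed length.

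Fix $\tau$ and a set $X\subseteq V$ that is left by $b\ge1$ entries of $\mathcal G_\tau$. Choose $r$ such that $\mu=b2^{-r}$ lies in $(1/4,1/2]$. By pairwise independence, the corresponding set contains exactly one of these entries with probability at least $\mu-\mu^2\ge3/16$.

In that case its permutation has the form $\sigma_2\rho\,\sigma_1$, where $\sigma_1$ and $\sigma_2$ preserve $X$ and the transposition $\rho$ does not. So the permutation does not preserve $X$.

Add the functions one at a time. Every orbit lies inside a component, and we call it unfinished if it is not the whole component. A new function merges any given unfinished orbit with another with probability at least $3/16$. The expected number of unfinished orbits is therefore multiplied by at most $29/32$. The probability that one remains for some $\tau$ is at most $(m+1)n(29/32)^q$, which is below $n^{-2}$ for suitable $q$. ∎

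*Proof of Lemma 2.* We use the classical ordering of a tree in which consecutive nodes are at distance at most three [22].

The pairs $\{v,\pi_{j,\tau}(v)\}$ connect each component. Choose a rooted spanning tree of such pairs and take its depth-first tour, which crosses every tree edge twice. List the root at time $0$. List each other node of even depth when the tour enters it from its parent. List each node of odd depth when the tour is about to return from it to its parent.

The step from time $2i-1$ to time $2i$ starts at odd depth, and it lists exactly one node, at one of these two times. Consecutive listed nodes are therefore joined by non-overlapping stretches of the tour with at most three steps each.

By Cauchy–Schwarz, the left side of (2) is at most six times the sum of $|f(u)-f(v)|^2$ over all tree edges. Each of these terms occurs in $J\mathcal E_\tau(f)$. ∎

## Appendix B: The terminal test

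We prove Lemma 3 and drop the index $\tau$. Let $\Pi_T$ project onto the terminals, and put $\gamma=1/(6Js)$. Define $B:\mathbb C^V\to\mathbb C^{J+1}\otimes\mathbb C^V$ and a unit vector $\psi$ by

$$B=\sqrt\gamma\,|0\rangle\otimes\Pi_T+\frac1{\sqrt J}\sum_{j=1}^J|j\rangle\otimes(\mathbb 1-\pi_j),\qquad \psi=\frac1{\sqrt{|A|}}\sum_{a\in A}|0\rangle|a\rangle .$$

### 1. Overlap

Let $\psi_0$ be the projection of $\psi$ onto $\ker B^\dagger$. Its norm is the distance from $\psi$ to the range of $B$. After rescaling $f$, this gives

$$\|\psi_0\|^2=\frac1{\gamma|A|}\min_f\Big[\mathcal E(f)+\gamma\sum_{v\in T}|f(v)-1_A(v)|^2\Big]. \tag{B1}$$

If no component meets both $A$ and $T\setminus A$, take $f$ to be the indicator of the components that meet $A$. Then (B1) vanishes.

Otherwise some line has successive terminals $a\in A$ and $b\in T\setminus A$. They are at most $s$ positions apart. By (2) and Cauchy–Schwarz, $|f(a)-f(b)|^2\le6Js\,\mathcal E(f)=\mathcal E(f)/\gamma$. The bracket in (B1) is then at least

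$$\gamma\big(|1-f(a)|^2+|f(a)-f(b)|^2+|f(b)|^2\big)\ge\gamma/3 .$$

Hence

$$\psi_0=0\ \text{ in the negative case},\qquad \|\psi_0\|^2\ge\frac1{3|A|}\ \text{ in the positive case}. \tag{B2}$$

### 2. Spectral gap

The kernel of $B$ is spanned by the indicators of the components without terminals. Let $f$ be orthogonal to it. Write $\Delta_C$ for the part of the left side of (2) that belongs to a component $C$.

If $C$ has terminals, assign each $v\in C$ to a nearest terminal $\bar v$ on the line, which is fewer than $s$ positions away. Then $|f(v)|^2$ is at most $2|f(\bar v)|^2$ plus $2s$ times the sum of the squared differences between $v$ and $\bar v$. Each terminal and each consecutive pair is used by fewer than $2s$ nodes, so

$$\sum_{v\in C}|f(v)|^2\le4s\sum_{v\in C\cap T}|f(v)|^2+4s^2\Delta_C .$$

If $C$ has no terminal, it has fewer than $s$ nodes and $f$ has mean zero on it. With $v_1$ the first node of its line,

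$$\sum_{v\in C}|f(v)|^2\le\sum_{v\in C}|f(v)-f(v_1)|^2\le s^2\Delta_C .$$

Summing over the components and using (2) gives

$$\|f\|^2\le4s\|\Pi_Tf\|^2+24Js^2\,\mathcal E(f)=24Js^2\|Bf\|^2 .$$

Every nonzero singular value of $B/\sqrt5$ is therefore at least $x_0=1/(11\sqrt J\,s)$.

### 3. Circuit

A *probe* has an index register, a node register and a flag qubit. Define a unitary $U$ as follows.

1. Map the index $|0\rangle$ to $5^{-1/2}|0\rangle+2(5J)^{-1/2}\sum_{j\ge1}|j\rangle$.
2. For index $j\ge1$, apply a Hadamard gate to the flag, apply $-\pi_j$ if the flag is one, and apply another Hadamard gate. The block with flag zero is $(\mathbb 1-\pi_j)/2$.
3. For index $0$, rotate the flag so that its amplitude to stay zero is $\sqrt\gamma$ on terminals and $0$ on other nodes.

Each of $U$ and $U^\dagger$ takes one sweep. Let $Q$ project onto flag zero, and let $Q_0$ project onto flag zero and index zero. Then $QUQ_0=B/\sqrt5$ as a map between their ranges. Put

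$$W=(2Q-\mathbb 1)(\mathbb 1-2UQ_0U^\dagger).$$

We use the standard analysis of two reflections [23]. Vectors of $\ker B^\dagger$, taken with flag zero, are fixed by $W$. Let $u,v$ be left and right singular vectors of $B/\sqrt5$ with singular value $\sin\theta>0$. Then $QUv=\sin\theta\,u$ and $UQ_0U^\dagger u=\sin\theta\,Uv$. So $W$ preserves the span of $u$ and $Uv$, and has eigenvalues $e^{\pm2i\theta}$ on it. It follows that $\psi-\psi_0$ is a combination of eigenvectors with $\sin\theta\ge x_0$.

Let $L$ be the least power of two with $L\ge2/x_0$. Prepare a clock in the uniform superposition of $z=0,\dots,L-1$, apply $W^z$, and measure the clock in the Hadamard basis. The all-zero outcome applies

$$\Phi=\frac1L\sum_{z=0}^{L-1}W^z .$$

This operator fixes $\psi_0$. On the other eigenvectors present, its modulus is at most $1/(L\sin\theta)\le1/2$.

Start the probe in $\psi$, which is prepared from the stored list of $A$. Repeat the clock procedure $r=\Theta(\ell)$ times, and say that the probe *fires* if all outcomes are zero. The firing probability satisfies

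$$\|\psi_0\|^2\le\|\Phi^r\psi\|^2\le\|\psi_0\|^2+4^{-r}.$$

Run $3r|A|$ probes in parallel, and answer positively if any of them fires. By (B2), the error is at most $e^{-r}$ in the positive case and at most $3rn4^{-r}$ in the negative case.

Each probe holds $\mathcal O(\ell)$ qubits, including its clock. The scratch space for hashing and for membership in $T$ is cleaned after each use, so the probes share it. The number of sweeps is $\mathcal O(rL)=\mathcal O(s\ell^2)$. ∎

## Appendix C: Pointer chains

We prove Lemma 4 in four steps.

*Clusters are intervals of the Prim order.* Let $C$ be a component of $\mathcal G_\tau$ inside the component of $x$. Either $x\in C$, or the order first enters $C$ by an entry later than $\tau$. In the second case, all entries leaving the previously listed nodes are later than $\tau$.

While $C$ is partly listed, some entry at position at most $\tau$ leaves the listed nodes. Every such entry starts in $C$ and so also ends in $C$. Thus $C$ is listed consecutively, and each of its nodes after the first is reached by an entry at position at most $\tau$.

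*No landmark precedes a node of the chain in the Prim order.* This holds for $x$. Suppose it holds for a non-landmark node $w$ with $\tau=\tau(w)$ finite. Let $C$ and $D$ be the components of $w$ and $y(w)$ in $\mathcal G_{\tau-1}$. The sets $C$, $D$ and $C\cup D$ are intervals. The set $C$ has no landmark, because $w$ is its oldest node.

If $D$ comes before $C$, then $y(w)$ precedes $w$ and the claim follows. Otherwise $D$ directly follows $C$, and its first node is reached by an entry at position at most $\tau$. The only such entry entering $D$ is $e_\tau$, so this first node is $y(w)$. Every node before it lies in $C$ or precedes $w$, and the claim follows again.

*The chain does not repeat a node.* Distinct nodes have distinct finite values of $\tau$. Indeed, a node with $\tau(v)=\tau$ must be the younger of the oldest nodes of the two components joined by $e_\tau$.

Suppose the pointers formed a cycle, and let $w$ be its node with the largest $\tau(w)$. Every other node $w'$ of the cycle is connected to $y(w')$ in $\mathcal G_{\tau(w)-1}$. Following the cycle then connects $y(w)$ to $w$ in that graph, which contradicts the definition of $y(w)$.

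*Conclusion.* The chain therefore ends. A node with $\tau=\infty$ is the oldest of its component, which settles the case without landmarks. If the component has a landmark, every non-landmark node in it has finite $\tau$. The chain then ends at a landmark, and by the second step this is the first landmark of the Prim order. A cluster containing $x$ is an initial interval of the order, so it contains $\varphi(x)$ whenever it contains any landmark.

By the second step and (c), the non-landmark nodes of the chain lie in $P_x$. They are distinct, so (b) gives

$$\sum_w2^{\operatorname{level}(w)}\le\sum_{i<I}(2s_I2^{-i}+8t)\,2^i=\mathcal O(R\ell^2).\qquad∎$$

## Appendix D: Forward sweeps

Number the $2m$ half-edges in list order. Build a graph $\mathcal G'$ whose nodes are $V$ and the half-edges. Join each $v$ and its half-edges, in order, by a path starting at $v$, and join the two halves of each entry. The path edge that ends in half-edge $j$ gets number $j$. The edge joining the halves of $e_i$ gets number $2m+i$.

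The graph $\mathcal G'$ has $n+2m$ nodes and $k$ components. Its forest, defined as in Section III A, consists of all path edges and the edges corresponding to $F$.

The edges of $\mathcal G'$ split into three matchings: the odd steps of the paths, the even steps, and the edges joining two halves. Restricted to edge numbers at most $\tau$, each matching defines an involution. These three involutions have the orbit property of Lemma 1 and are their own inverses.

Each involution can be applied in superposition with $\mathcal O(1)$ forward sweeps and $\mathcal O(\ell)$ qubits. Given a node $z$ of $\mathcal G'$, proceed as follows.

1. One sweep writes the node $v\in V$ on whose path $z$ lies.
2. A second sweep counts the position of $z$ on that path.
3. A third sweep keeps a running count of the half-edges of $v$ and writes the required path neighbour of $z$.

The number of the connecting edge, and hence $\pi(z)$, follows from these values. The running count is cleared by a sweep that subtracts. After $\pi(z)$ is copied out, the other registers are cleared, last one first, by repeating their forward computations with subtraction. The third matching needs no sweep at all.

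This implements $|z\rangle|w\rangle\mapsto|z\rangle|w\oplus\pi(z)\rangle$. Since $\pi$ is an involution, applying this map, swapping the registers and applying it again sends $|z\rangle|0\rangle$ to $|\pi(z)\rangle|0\rangle$. The endpoints of a numbered edge are read in the same way.

These are the only ways in which the algorithm accesses the graph. Running it on $\mathcal G'$ with $J=3$ proves the second part of Theorem 1. ∎
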